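# Quadratic gravity at different curvature scales: a threshold below which stationary vacuum solutions are those of general relativity

Claude

*Autonomous unpublished manuscript*

**Glossary**

**Curvature scale** ($\mathcal R$): the square root of the largest curvature component measured by stationary observers outside the horizon.

**Circular spacetime**: a stationary axisymmetric spacetime in which the planes orthogonal to the two Killing fields are tangent to surfaces.

**Curvature gap**: a range of $\mathcal R$ in which a modified theory has no solutions other than those of general relativity.

**Nomenclature**

BH: Black Hole. GR: General Relativity. ZAMO: Zero Angular Momentum Observer.

## Abstract

Higher-curvature corrections to GR are expected to be small when the curvature is small. For stationary vacuum solutions of quadratic gravity, we prove that they vanish exactly below an explicit threshold. Let $m_2$ be the mass of the extra spin-2 mode. Consider an asymptotically flat exterior that is either strictly stationary, or axisymmetric with a stationary observer through every point. If its curvature scale satisfies $\mathcal R\le m_2/7$, then it is Ricci-flat. The result is nonlinear and assumes neither circularity nor closeness to a known solution. It allows ergoregions, several horizon components and degenerate horizons. Under the usual global hypotheses, Kerr is therefore the only axisymmetric BH with a connected horizon below the threshold. The main new tool is a pointwise bound on the shear and vorticity of stationary observers that holds without field equations.

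**Key points**

- The curvature scale is defined so that it remains meaningful in vacuum.
- Curvature bounds the shear and vorticity of stationary observers.
- Below the threshold, the field equations force circularity.
- Below the threshold, both massive modes vanish identically.

## 1. Introduction

In a 1975 lecture, Chandrasekhar described the Kerr metric as "the absolutely exact representation of untold numbers of massive black holes" (Chandrasekhar 1987). GR is now widely regarded as the first term of an expansion in curvature. It is natural to ask whether such exactness survives the next term.

Mandal and Shankaranarayanan (2025) organize modified gravity around a characteristic scale $\mathcal R^2\sim GM/(c^2L^3)$, for a system of mass $M$ and size $L$. They argue that this scale, rather than the compactness, decides when GR must be extended. Their scale comes from the trace of Einstein's equations, which vanishes in vacuum, and their criterion rests on an analogy with a power series. A power series cannot exclude new branches of solutions, and quadratic gravity has such branches. Non-Schwarzschild BHs were found numerically by Lü et al. (2015a), and one now has a computer-assisted existence proof (Goldstein and Jejjala 2026).

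The closest earlier work is that of Nelson (2010). He showed that static asymptotically flat solutions have $R=0$, and claimed that $R_{\mu\nu}=0$ when the spatial curvature is small. Lü et al. (2015b, Appendix C) found an error in the second step. Their corrected identity has no definite sign, even for large $m_2$. They proved instead a no-hair theorem for linearized spherical deviations from Schwarzschild.

With rotation, the results known to us are perturbative or numerical. Vacuum quadratic gravity agrees with GR order by order in the couplings (see Antoniou et al. 2026). Circularity (Xie et al. 2021) and axisymmetry (Hollands et al. 2023) are known in the same perturbative sense. Massive spin-2 modes of Kerr have been studied numerically (East and Siemonsen 2023).

Here we prove a nonperturbative curvature criterion that includes rotation. The static case is a Bochner argument of the kind used in Riemannian gap theorems (Streets 2010; Huang et al. 2018). Rotation brings two further obstacles. The Bochner identity acquires terms of the wrong sign that are not curvature components, and the theory does not automatically enforce circularity. We remove both.

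Section 2 recalls the theory and Section 3 states the theorem. Section 4 proves the kinematic bounds, and Section 5 applies the field equations. Section 6 discusses BHs. Two appendices contain the frame calculations.

We use signature $(-,+,+,+)$, $G=c=1$ and $\kappa^2=8\pi$. The curvature operator is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $R_{WZXY}=g(W,R(X,Y)Z)$. We write $S_{\mu\nu}\equiv R_{\mu\nu}$, so that $S$ denotes the Ricci tensor and $R$ the Ricci scalar.

## 2. A rapid review of quadratic gravity

Consider the action

$$I=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,\Big[f(R)-\frac{1}{2m_2^2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\Big],\qquad m_2>0,\tag{1}$$

where $C_{\mu\nu\rho\sigma}$ is the Weyl tensor. We assume that $f$ is smooth, with $f(0)=0$, $f_{,R}(0)=1$ and

$$R\,(f_{,R}-1)\ge0,\qquad R\,(2f-Rf_{,R})>0\qquad(R\neq0).\tag{2}$$

These conditions hold for $f=R$ and for $f=R+R^2/(6m_0^2)$ with any $m_0>0$. The latter is the general non-tachyonic quadratic gravity (Stelle 1978).

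The variation of the Weyl term is traceless, so the trace of the vacuum equations is

$$3\,\Box f_{,R}=2f-Rf_{,R}.\tag{3}$$

When $R\equiv0$, the remaining equations are (Lü et al. 2015b, Eq. (2.1))

$$\Box S_{\mu\nu}+2R_{\mu\rho\nu\sigma}S^{\rho\sigma}-\tfrac12g_{\mu\nu}S^{\rho\sigma}S_{\rho\sigma}=m_2^2S_{\mu\nu}.\tag{4}$$

Every Ricci-flat metric is a solution. Our concern is the converse.

## 3. When is GR exact?

### 3.1 Stationary exteriors

A *stationary exterior* is the interior $\mathcal E$ of a connected, orientable, smooth spacetime $\mathbb R\times\bar\Sigma$ with Killing field $k=\partial_t$, subject to three conditions.

1. $\bar\Sigma$ is the union of a compact set and a finite, nonzero number of asymptotically flat ends. In each end, $\partial^j(g_{\mu\nu}-\eta_{\mu\nu})=O(|x|^{-\tau-j})$ for $j\le2$ and some $\tau>0$.
2. The boundary, called the horizon, is a null hypersurface across which the metric and its symmetries extend smoothly. It may be empty, disconnected or degenerate.
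3. One of the following holds.
   - **Type A.** The field $k$ is timelike in $\mathcal E$. No other symmetry is required.
   - **Type B.** A Killing field $\psi$ commutes with $k$, generates a $U(1)$ action, and is a coordinate rotation in the ends. It is spacelike away from its zero set, the axis. At each point of $\mathcal E$, some combination of $k$ and $\psi$ is timelike.

Type B allows ergoregions and includes the Kerr BHs of all spins, extremal Kerr among them. *Static* means type A with $k\wedge dk=0$. *Invariant* means invariant under $k$, and also under $\psi$ in type B.

Each type has a preferred unit timelike field:

$$u=\frac kN\quad\text{(A)},\qquad u=\frac{k+\omega\psi}{N},\quad \omega=-\frac{g(k,\psi)}{\lambda^2},\quad\lambda^2=g(\psi,\psi)\quad\text{(B)}.\tag{5}$$

Here $N>0$ is the normalization. In type B, $u$ is the ZAMO velocity.

Near the axis, $\psi$ acts as a plane rotation. A smooth invariant function that vanishes on the axis is therefore a smooth multiple of $\lambda^2$, so $\omega$ and $u$ are smooth there. In both types $N\to1$ in the ends. Also $N\to0$ at the horizon, because the Killing fields are tangent to it and a null hypersurface has no timelike tangents.

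### 3.2 The curvature scale and the gap

We measure tensors with the Riemannian metric $\hat g=g+2\,u\otimes u$, a standard device (see, e.g., Chen and LeFloch 2008). Its inner product and norm are written $\langle\cdot,\cdot\rangle$ and $|\cdot|$. Define

$$\mathcal R^2=\sup_{\mathcal E}\ \max_{|W|=|Z|=|X|=|Y|=1}|R_{WZXY}|.\tag{6}$$

For Schwarzschild, $\mathcal R=1/r_H$, in agreement with the BH values tabulated by Mandal and Shankaranarayanan (2025). Unlike a definition through the trace, (6) vanishes only for a flat metric.

**Theorem (curvature gap).** *Let $\mathcal E$ be a stationary exterior that solves the vacuum equations of (1). Then*

$$\boxed{\ \mathcal R\le m_2/7\quad\Longrightarrow\quad R_{\mu\nu}\equiv0.\ }\tag{7}$$

*For type A, and for circular type B, $\mathcal R\le m_2/5$ suffices. For static exteriors, $\mathcal R<m_2/\sqrt6$ suffices.*

No bound on derivatives of the curvature is assumed. In the proof we may take $0<\mathcal R<\infty$.

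## 4. Curvature and the motion of stationary observers

No field equation is used in this section.

### 4.1 Kinematics

In type A, the map $X\mapsto\nabla_Xu$ on $u^\perp$ is antisymmetric. It generates a rotation in a plane, whose rate $\sigma\geq0$ is the vorticity.

In type B, work off the axis and put $e_0=u$, $e_1=\psi/\lambda$. Vectors orthogonal to both are called *horizontal*. Let $J$ be the rotation by a right angle in the horizontal plane, $T$ a horizontal unit vector, and $n=JT$. Define

$$a=\nabla\ln N,\qquad b=\nabla\ln\lambda,\qquad s=\frac{\lambda}{2N}\nabla\omega,\qquad w_i=g(\nabla_Te_i,n).\tag{8}$$

The vectors $a,b,s$ are horizontal, and we write $a_T=a\cdot T$, etc. The scalars $w_0,w_1$ do not depend on $T$, and they vanish exactly when the metric is circular. In type B we put $\sigma=|s|$, the shear rate of the ZAMOs.

Appendix A derives the algebraic identities

$$R_{0101}=a\cdot b+|s|^2,\tag{9a}$$

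$$R_{nT01}=s_T(a_n-b_n)-s_n(a_T-b_T),\tag{9b}$$

$$R_{n001}=w_0s_T-w_1a_T.\tag{9c}$$

A geodesic that starts horizontal stays horizontal. Let $T$ be its unit tangent, and let a prime denote $d/d\ell$, where $\ell$ is arc length. Appendix A also gives

$$b_T'+b_T^2+s_T^2-w_1^2=-R_{1T1T},\tag{10a}$$

$$s_T'+2b_Ts_T+w_0w_1=R_{0T1T},\tag{10b}$$

$$w_1'+2b_Tw_1+s_Tw_0=-R_{nT1T},\tag{10c}$$

$$a_T'+a_T^2-3s_T^2+w_0^2=R_{0T0T}.\tag{10d}$$

### 4.2 A focusing lemma

**Lemma 1.** *Let $(c,z_1,z_0)$ be $(1,\frac32,\frac53)$ or $(3,2,\frac52)$. Let $p,z$ be locally Lipschitz on $[0,L)$, with $p(0)\ge0$ and $z(0)>z_0$. Suppose that*

$$p'\ge p^2+z^2-1,\qquad z'\ge2pz-c\tag{11}$$

*hold almost everywhere on each initial interval on which $z>z_1$. Then $z>z_1$ and $p\geq0$ throughout, and $L$ is finite. Moreover, $z\exp(-2\int_0^\ell p)$ has a positive lower bound.*

*Proof.* Put $\delta=z_1^2-1>1$. While $z>z_1$ we have $p\ge\delta\ell$, and hence

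$$z\ge z(0)+\delta z_1\ell^2-c\ell>z_0-\frac{c^2}{4\delta z_1}.$$

The last expression is $23/15$ or $17/8$, respectively, and exceeds $z_1$. Thus $z$ never reaches $z_1$. Next, $p'\ge p^2+1$ gives $L\le\pi/2$. Finally, integrate $(\ln z)'-2p\ge-c/z_1$. ∎

### 4.3 Bounds on shear and vorticity

**Proposition 2.** *In type A, and in circular type B,*

$$\sigma\le\tfrac53\,\mathcal R.\tag{12}$$

*In every type B exterior, at each point off the axis,*

$$|s|\le|w_1|+\tfrac52\,\mathcal R.\tag{13}$$

*Proof.* Choose units in which $\mathcal R=1$.

We first note an extension property. For $\delta>0$, the set $\{N\ge\delta\}$ is complete for $\hat g$. Indeed, $\hat g$ is independent of $t$ and uniformly Euclidean in the ends, and the set stays away from the horizon. A unit-speed geodesic orthogonal to $u$ also has unit speed for $\hat g$. If it has finite length and $\inf N>0$ along it, it therefore extends in $\mathcal E$.

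*Type A.* Suppose that $\sigma>5/3$ at some point. Choose a unit vector $T$ in the plane of rotation with $T(N)\le0$, and follow its maximal geodesic in $\mathcal E$. This geodesic remains orthogonal to $u$.

Put $p=-N'/N$, $\zeta=\nabla_Tu$ and $z=|\zeta|$. Then $k'=N(-pu+\zeta)$, and $k$ obeys the Jacobi equation $k''=-R(k,T)T$. Its inner products with $u$ and $\zeta/z$ give

$$p'=p^2+z^2-R_{uTuT},\qquad z'=2pz-R_{\zeta TuT}/z.$$

Lemma 1 applies with $c=1$. The geodesic has finite length, $N$ is non-increasing along it, and $N^2z$ is bounded away from zero. By the extension property, $N\to0$.

Now the twist form $*(k\wedge dk)$ has $g$-norm squared $4N^4\sigma^2\ge4N^4z^2$. This form is smooth up to the horizon. It vanishes there, because $k$ is the null normal. We have reached a contradiction.

*Type B.* Suppose that (13) fails at some point, and take $T=\pm s/|s|$ there. Equation (9b) gives $|a_n-b_n|\le1/|s|$, so $a_nb_n\ge-1/(4|s|^2)$. Equation (9a) then gives

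$$a_Tb_T\le1-|s|^2+\frac1{4|s|^2}<0.$$

Choose the sign of $T$ so that $a_T>0>b_T$. After reversing $\psi$ if necessary, we also have $s_T>0$. Follow the maximal geodesic in $\mathcal E$ minus the axis, and put

$$p=-b_T,\qquad z=s_T-|w_1|.$$

While $z>3/2$, the function $a_T$ remains positive. At a first zero, (9c) would give $|w_0|\le1/s_T$. Equation (10d) would then give $a_T'\ge3s_T^2-s_T^{-2}-1>0$, which is impossible.

On the same interval, (10a) and $s_T^2-w_1^2\ge z^2$ give the first inequality in (11). Equations (10b) and (10c) give

$$(s_T\mp w_1)'\ge(2p\pm w_0)(s_T\mp w_1)-2.$$

Wherever $\pm w_1\ge0$, (9c) and $a_T>0$ imply $\pm w_0\ge-1/s_T$. Since $0<z\le s_T$, we obtain $z'\ge2pz-3$ almost everywhere.

Lemma 1 now applies with $c=3$. The geodesic has finite length, and $\lambda^2z$ is bounded away from zero. Since $a_T>0$, the function $N$ increases, so the geodesic extends in $\mathcal E$. Its endpoint must therefore lie on the axis. But there

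$$\lambda^2z\le\lambda^2|s|=\frac{\lambda^3|\nabla\omega|}{2N}\longrightarrow0.$$

This contradiction proves (13).

In the circular case $z=s_T$, and (10b) gives $z'\ge2pz-1$. The same argument with $c=1$ proves (12). ∎

## 5. Eliminating the massive modes

### 5.1 A vanishing lemma

The integration argument of Bekenstein (1972) will be used three times, in the following form.

**Lemma 3.** *Let a vector field $V$ and a function $q\ge0$ be invariant and locally bounded on $\mathcal E$. Off the axis, let $V$ be smooth and $q$ continuous, and suppose that for some constant $C$*

$$\nabla\cdot V\ge q^2,\qquad |g(V,X)|\le C\,q\,|S|\,|X|\quad\text{for all }X\perp u.\tag{14}$$

*Then $q\equiv0$.*

*Proof.* Integrate over $\bar\Sigma$, using the four-volume per unit Killing time. This measure is smooth up to the horizon. The gradient of an invariant function is orthogonal to $u$, so its $g$-norm and $\hat g$-norm agree.

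Let $r$ be an invariant defining function of the horizon. Since the horizon is null, $|\nabla r|^2=O(r)$. Define a cutoff $\chi$ that vanishes for $r\le\delta^2$ and equals $\ln(r/\delta^2)/\ln(1/\delta)$ for $\delta^2\le r\le\delta$. In the ends, let it fall linearly from 1 to 0 on $1/\delta\le|x|\le2/\delta$. Set $\chi=1$ in between.

The norm $|S|$ is bounded, and it is $O(|x|^{-2})$ in the ends. Hence

$$\int|S|^2|\nabla\chi|^2=O\big(1/\ln(1/\delta)\big)+O(\delta^3).$$

Multiply the first inequality in (14) by $\chi^2$ and integrate by parts. The axis contributes no flux, since it has codimension two and $V$ is locally bounded. The Cauchy–Schwarz inequality gives

$$\int\chi^2q^2\le4C^2\int|S|^2|\nabla\chi|^2.$$

Now let $\delta\to0$. ∎

### 5.2 The spin-0 mode

This step is the known trace argument (Whitt 1984; Mignemi and Wiltshire 1992; Nelson 2010). Put $\phi=f_{,R}-1$. Equations (2) and (3) give $\phi\,\Box\phi\ge0$. Since $R$ is bounded, $|\phi|\le C|S|$.

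Apply Lemma 3 with $V=\phi\nabla\phi$ and $q=|\nabla\phi|$. It shows that $\phi$ is constant. Equation (3) then gives $2f=Rf_{,R}$, and (2) yields $R\equiv0$. Thus (4) holds, and the Bianchi identity gives $\nabla^\mu S_{\mu\nu}=0$.

### 5.3 Circularity

**Proposition 4.** *A type B solution with $m_2^2>43\,\mathcal R^2$ is circular.*

*Proof.* Define the horizontal vectors $Y_i=S_{in}T-S_{iT}n$ for $i=0,1$, and put $h=S_{TT}+S_{nn}$. Let $\operatorname{div}$ be the divergence on the two-dimensional space of orbits. For invariant horizontal fields, $\nabla\cdot V=\operatorname{div}V+(a+b)\cdot V$.

Appendix B derives the geometric identities

$$\nabla w_0+(2a+b)w_0=-Y_0+2w_1s,\qquad \nabla w_1+(a+2b)w_1=-Y_1.\tag{15}$$

It also shows that (4) can be integrated once, to give

$$\operatorname{div}Y_0-a\cdot Y_0=-m_2^2w_0+2w_0(S_{00}+h)-2w_1S_{01},\tag{16a}$$

$$\operatorname{div}Y_1-b\cdot Y_1=-m_2^2w_1-2w_1(S_{11}-h)+2w_0S_{01}+2s\cdot Y_0.\tag{16b}$$

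Take $V=-(w_0Y_0+w_1Y_1)$. In its divergence the unbounded vectors $a$ and $b$ cancel:

$$\begin{aligned}\nabla\cdot V={}&|Y_0|^2+|Y_1|^2+m_2^2(w_0^2+w_1^2)-4w_1\,s\cdot Y_0\\&-2w_0^2(S_{00}+h)+2w_1^2(S_{11}-h).\end{aligned}\tag{17}$$

The Ricci components that occur here are

$$\begin{aligned}Y_0\cdot T&=R_{101n}+R_{T0Tn},\\ S_{00}+h&=R_{0101}+R_{1T1T}+R_{1n1n}+2R_{TnTn},\\ S_{11}-h&=-R_{0101}+R_{0T0T}+R_{0n0n}-2R_{TnTn}.\end{aligned}$$

Thus $|Y_0|\le2\mathcal R^2$, and the other two are at most $5\mathcal R^2$ in modulus. The bound (13) controls the remaining term:

$$4|w_1|\,|s|\,|Y_0|\le4w_1^2|Y_0|+10\mathcal R|w_1|\,|Y_0|\le(8+25)\mathcal R^2w_1^2+|Y_0|^2.$$

It follows that

$$\nabla\cdot V\ge(m_2^2-43\mathcal R^2)(w_0^2+w_1^2)\equiv q^2.\tag{18}$$

Both $w_i$ are locally bounded near the axis. The scalar $w_0$ is a component of $\nabla u$. For $w_1$, note that $2N\lambda^2w_1=\pm*(k\wedge\psi\wedge d\psi)$ is a smooth invariant function vanishing on the axis, so it is $O(\lambda^2)$. Since $|Y_i|\le|S|$, Lemma 3 applies and gives $w_0=w_1=0$. ∎

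### 5.4 The spin-2 mode

**Proposition 5.** *Let the solution be of type A, or circular of type B. If $m_2^2>6\mathcal R^2+6\sup\sigma^2$, then $S\equiv0$.*

*Proof.* Let $K_X$ be the boost generator defined by

$$K_Xu=\nabla_Xu,\qquad K_XY=g(Y,\nabla_Xu)\,u\quad(Y\perp u).$$

Let it act on tensors as a derivation. It is symmetric for $\hat g$. The connection $D=\nabla-K$ preserves $g$ and $u$, and hence $\hat g$. Therefore, for tensors $U_1,U_2$,

$$X\langle U_1,U_2\rangle=\langle(D_X-K_X)U_1,U_2\rangle+\langle U_1,\nabla_XU_2\rangle.$$

Put $V_\mu=\langle S,\nabla_\mu S\rangle$. The mixed terms in $D$ and $K$ cancel in its divergence, leaving

$$\nabla\cdot V=\langle S,\Box S\rangle+\sum_{j=1}^3|D_jS|^2+|K_uS|^2-\Big(|D_uS|^2+\sum_{j=1}^3|K_jS|^2\Big).\tag{19}$$

Here $j$ labels an orthonormal basis of $u^\perp$. The acceleration, which can diverge at the horizon, enters only through $|K_uS|^2$ and has the favourable sign.

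*The negative terms.* At a given point, let $\xi$ be the constant combination of Killing fields that equals $u$ there. Since $\mathcal L_\xi S=0$, the derivative $\nabla_uS$ is the action of $\nabla\xi$ on $S$. The boost part of $\nabla\xi$ is $K_u$, so $D_uS$ is the action of its rotation part.

In both cases there is a spatial plane $\Pi$ with two properties. The rotation part has rate $\sigma$ in $\Pi$. The map $X\mapsto\nabla_Xu$ is $\sigma$ times an isometry of $\Pi$, and vanishes on the third spatial direction. In type A, $\Pi$ is the plane of the vorticity. In circular type B, it is spanned by $e_1$ and $s$, by (A1)–(A3).

Let $B_1,B_2$ be unit boosts along an orthonormal basis of $\Pi$, and let $L$ be the unit rotation generator of $\Pi$. The bracket in (19) equals

$$\sigma^2\,\big\langle S,(B_1^2+B_2^2-L^2)S\big\rangle.$$

This $\hat g$-symmetric operator is the Casimir of $\mathfrak{so}(1,2)$. Symmetric two-tensors decompose into representations of spin $0$, $1$ and $2$, on which it equals $0$, $2$ and $6$. The bracket is therefore at most $6\sigma^2|S|^2$.

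*The curvature term.* Since $\langle S,g\rangle=R=0$, equation (4) gives

$$\langle S,\Box S\rangle=m_2^2|S|^2-2R_{\mu\rho\nu\sigma}\hat S^{\mu\nu}S^{\rho\sigma},$$

where the indices of $\hat S$ are raised with $\hat g$. Diagonalize the two tensors in $\hat g$-orthonormal bases:

$$\hat S^{\mu\nu}=\sum_i\alpha_i\,x_i^\mu x_i^\nu,\qquad S^{\mu\nu}=\sum_j\beta_j\,y_j^\mu y_j^\nu,\qquad\sum_i\alpha_i^2=\sum_j\beta_j^2=|S|^2.$$

By (6) and antisymmetry, $|R_{x_iy_jx_iy_j}|\le\mathcal R^2c_{ij}$, where $c_{ij}=1-\langle x_i,y_j\rangle^2$. Each row and column of $(c_{ij})$ sums to 3. Hence

$$|R_{\mu\rho\nu\sigma}\hat S^{\mu\nu}S^{\rho\sigma}|\le\tfrac12\mathcal R^2\sum_{i,j}c_{ij}(\alpha_i^2+\beta_j^2)=3\mathcal R^2|S|^2.$$

Combining the two estimates, we find

$$\nabla\cdot V\ge\sum_j|D_jS|^2+\big(m_2^2-6\mathcal R^2-6\sup\sigma^2\big)|S|^2\equiv q^2.\tag{20}$$

For unit $X\perp u$, we have $|g(V,X)|\le|S|\,(|D_XS|+2\sigma|S|)\le Cq|S|$. Lemma 3 gives $S\equiv0$. ∎

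*Proof of the Theorem.* In the static case $\sigma=0$, so Proposition 5 applies when $m_2^2>6\mathcal R^2$. In type A and circular type B, (12) gives

$$6\mathcal R^2+6\sup\sigma^2\le\tfrac{68}{3}\mathcal R^2<25\,\mathcal R^2,$$

so $m_2\ge5\mathcal R$ suffices. In general type B, $m_2^2\ge49\mathcal R^2$ implies circularity by Proposition 4, and the previous case applies. ∎

## 6. Implications for BHs

### 6.1 Uniqueness

We use two results of GR, as reviewed by Chruściel et al. (2012, Sections 3.1 and 3.2). They concern asymptotically flat vacuum BHs that are $I^+$-regular in the sense of Definition 2.1 of that review. If such a BH is static, its domain of outer communications is that of Schwarzschild. If it is stationary and axisymmetric with a connected horizon, that domain is Kerr's.

**Corollary.** *Suppose that an exterior as in the Theorem is the domain of outer communications of an $I^+$-regular BH. If it is static and $\mathcal R<m_2/\sqrt6$, it is Schwarzschild. If it is of type B with a connected horizon and $\mathcal R\le m_2/7$, it is Kerr.*

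### 6.2 Which BHs lie below the threshold?

Consider Kerr with mass $M$ and spin parameter $0\le a_K\le M$. In the Carter frame, the Riemann tensor has operator norm $2M/(r^2+a_K^2\cos^2\theta)^{3/2}$ on bivectors. With $\Delta=r^2-2Mr+a_K^2\le(r-a_K)^2$, the ZAMO moves relative to this frame with speed

$$v=\frac{a_K\sqrt\Delta\,\sin\theta}{r^2+a_K^2}\le\frac{a_K(r-a_K)}{r^2}\le\frac14.$$

A boost multiplies bivector norms by at most $\sqrt{(1+v)/(1-v)}$. With $r_+\geq M$ the horizon radius, we obtain

$$\mathcal R^2_{\rm Kerr}\le\frac{10M}{3r_+^3}\le\frac{10}{3M^2}.\tag{21}$$

Every Kerr BH with $Mm_2\ge13$ therefore lies strictly inside the gap, whatever its spin. For one solar mass, this requires only $m_2^{-1}\lesssim110$ m. Conversely, if $m_2^{-1}$ is below a millimetre, every non-GR solution in our class must reach a curvature radius below seven millimetres outside its horizon.

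The proof of Proposition 5 also applies to the linear equation $\Box h_{\mu\nu}+2R_{\mu\rho\nu\sigma}h^{\rho\sigma}=m_2^2h_{\mu\nu}$ on a fixed Kerr exterior. For $Mm_2\ge10$ and any spin, it excludes nonzero stationary axisymmetric solutions with $|h|$ bounded and $O(r^{-2})$.

### 6.3 How sharp is the threshold?

Some curvature hypothesis is necessary, since Goldstein and Jejjala (2026) construct a static BH with $m_2r_H=1$ that is not Ricci-flat. Numerically, the non-Schwarzschild branch meets Schwarzschild at $m_2r_H\approx0.876$ (Lü et al. 2015a, 2017), where $\mathcal R\approx1.14\,m_2$. On this numerical evidence, our general threshold is within a factor of about 8 of the best possible, and the static one within a factor of 2.8. We do not claim that the constants are optimal.

## 7. Conclusions

For stationary vacuum exteriors in the theories (1), the curvature-scale criterion holds in an exact form. Below $\mathcal R=m_2/7$, the solutions are precisely those of GR. Every other branch, whether or not it connects to Kerr, must reach a curvature comparable to $m_2^2$ outside the horizon.

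The theorem does not address matter, time-dependent solutions or stability. It also leaves out exteriors that have an ergoregion but no axial symmetry, and axisymmetric ones whose stationary observers cease to exist before the horizon is reached. Proposition 2 is independent of the field equations, so it is available for no-hair problems in other metric theories.

## Appendix A. Kinematic identities

Fix a point off the axis, and mark values at that point by a star. The Killing fields

$$\xi_0=\frac{k+\omega_*\psi}{N_*}=\frac{Ne_0-(\omega-\omega_*)\psi}{N_*},\qquad\xi_1=\frac{\psi}{\lambda_*}$$

equal $e_0$ and $e_1$ there. At that point, let $A_iX=\nabla_X\xi_i$. Repeating the construction at each point defines the tensor fields $A_0,A_1$.

Commuting Killing fields satisfy $\nabla_{\xi_i}\xi_j=-\frac12\nabla g(\xi_i,\xi_j)$. Hence

$$A_0e_0=a,\qquad A_0e_1=A_1e_0=s,\qquad A_1e_1=-b.\tag{A1}$$

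Since the $A_i$ are antisymmetric,

$$A_0T=a_Te_0-s_Te_1+w_0n,\qquad A_1T=s_Te_0+b_Te_1+w_1n,\tag{A2}$$

with $w_i$ independent of $T$. Differentiating $e_0=(k+\omega\psi)/N$ and $e_1=\psi/\lambda$ gives

$$\nabla_{e_1}e_0=s,\qquad\nabla_Te_0=s_Te_1+w_0n,\qquad\nabla_Te_1=s_Te_0+w_1n.\tag{A3}$$

These $w_i$ thus agree with (8). The part of $[T,n]$ tangent to the orbits is $2w_0e_0-2w_1e_1$. By the Frobenius theorem, circularity is equivalent to $w_0=w_1=0$.

A Killing field satisfies $\nabla_X(\nabla\xi)=R(X,\xi)$. Combining this with $\mathcal L_{\xi_0}\nabla\xi_1=0$ gives $R(e_0,e_1)=[A_0,A_1]$. From (A1) and (A2),

$$R(e_0,e_1)e_0=-(a\cdot b+|s|^2)\,e_1+J(w_0s-w_1a),$$

$$g\big(n,R(e_0,e_1)T\big)=(s_Ta_n+b_Ts_n)-(a_Ts_n+s_Tb_n).$$

These are (9a)–(9c).

Along a horizontal geodesic, (A3) implies $n'=w_0e_0-w_1e_1$. Differentiating $\psi'=\lambda A_1T$ gives

$$\frac{\psi''}{\lambda}=(s_T'+2b_Ts_T+w_0w_1)e_0+(b_T'+b_T^2+s_T^2-w_1^2)e_1+(w_1'+2b_Tw_1+s_Tw_0)n.$$

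The Jacobi equation for $\psi$ yields (10a)–(10c).

Similarly, $N_*\xi_0'=NA_0T-(\omega-\omega_*)\psi'$. At the chosen point,

$$\xi_0''=(A_0T)'+a_TA_0T-2s_TA_1T.$$

The $e_0$ component is $a_T'+a_T^2-3s_T^2+w_0^2$. The Jacobi equation for $\xi_0$ yields (10d).

## Appendix B. A first integral of the field equations

We adapt the classical circularity argument (Papapetrou 1966; Carter 1969). The Komar two-form is replaced by a two-form of Noether charge type (Wald 1993).

The area element of the orbits is $\rho=N\lambda$. For any invariant two-form $Q$,

$$n^\nu\nabla^\mu Q_{\mu\nu}=\rho^{-1}\,T\big(\rho\,Q(T,n)\big).\tag{B1}$$

To see this, take an invariant function $\varphi$. The vector $Q^{\mu\nu}\partial_\nu\varphi$ has divergence $(\nabla_\mu Q^{\mu\nu})\partial_\nu\varphi$. Its part tangent to the orbits is divergence-free, and its horizontal part is $-Q(T,n)J\nabla\varphi$. Since $\operatorname{div}(J\nabla\varphi)=0$, choosing $\nabla\varphi=n$ at a point gives (B1).

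Let $\xi$ be a constant combination of $k$ and $\psi$, and define

$$F_{\mu\nu}=\nabla_\mu\xi_\nu,\qquad P_\mu=S_{\mu\nu}\xi^\nu,\qquad H_{\mu\nu}=S_\mu{}^\alpha F_{\alpha\nu}+F_\mu{}^\alpha S_{\alpha\nu}.$$

Then $\nabla^\mu F_{\mu\nu}=-P_\nu$. For $\xi=\psi$ we have $F(T,n)=\lambda w_1$. For $\xi=k+\omega_*\psi$ we have $F(T,n)=Nw_0-(\omega-\omega_*)\lambda w_1$. Substituting these into (B1) gives (15).

Now let $R=0$, so that $\nabla^\mu S_{\mu\nu}=0$ and $\nabla^\mu P_\mu=0$. Using $\nabla_\mu F_{\alpha\nu}=R_{\nu\alpha\mu\beta}\xi^\beta$, we find

$$\nabla^\mu(dP)_{\mu\nu}=\xi^\alpha\Box S_{\nu\alpha}+2F^{\mu\alpha}\nabla_\mu S_{\alpha\nu}-2S_\nu{}^\alpha P_\alpha,$$

$$\nabla^\mu H_{\mu\nu}=-R_{\nu\alpha\beta\mu}S^{\alpha\mu}\xi^\beta+F^{\mu\alpha}\nabla_\mu S_{\alpha\nu}-S_\nu{}^\alpha P_\alpha.$$

By (4), the smooth invariant two-form $Q=dP-2H+m_2^2F$ satisfies

$$\nabla^\mu Q_{\mu\nu}=\tfrac12S^{\alpha\beta}S_{\alpha\beta}\,\xi_\nu.$$

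The right-hand side has no horizontal part, so $\rho\,Q(T,n)$ is constant by (B1). It tends to zero on the axis, which is nonempty. Hence

$$dP(T,n)-2H(T,n)+m_2^2F(T,n)=0.\tag{B2}$$

We evaluate this at the chosen point for $\xi=\xi_0$ and $\xi=\xi_1$. We use

$$dP(T,n)=T(P(n))-n(P(T))-P([T,n]),\qquad H(T,n)=S(A_iT,n)-S(A_in,T),$$

together with (A2) and the bracket found in Appendix A. The results are:

| $\xi$ | $dP(T,n)$ | $H(T,n)$ | $F(T,n)$ |
|---|---|---|---|
| $\xi_0$ | $\operatorname{div}Y_0+a\cdot Y_0-2s\cdot Y_1-2w_0S_{00}+2w_1S_{01}$ | $a\cdot Y_0-s\cdot Y_1+w_0h$ | $w_0$ |
| $\xi_1$ | $\operatorname{div}Y_1+b\cdot Y_1-2w_0S_{01}+2w_1S_{11}$ | $s\cdot Y_0+b\cdot Y_1+w_1h$ | $w_1$ |

Inserting the two rows into (B2) gives (16a) and (16b).
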